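# Reachability in Two-Dimensional Branching VASS Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching vector addition systems with states (BVASS) have transitions that split the counters between two independent computations. We prove that reachability in two-dimensional BVASS with binary updates is PSPACE-complete, the same complexity as without branching. This holds although the smallest reachability trees can have doubly exponential size. Coverability and boundedness in dimension two are PSPACE-complete too. So is reachability in bounded one-dimensional BVASS, which answers a question of Mazowiecki and Pilipczuk. In dimension three, we show that reachability is EXPTIME-hard.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to counters that must stay non-negative. Its reachability problem is Ackermann-complete [5, 13, 14]. With few counters the problem is far easier. For binary updates it is PSPACE-complete in dimension two [3] and, by a recent result, in dimension three [17].

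In a branching VASS (BVASS), computations are trees and the counters of a node are shared out between its children. Reachability in BVASS is equivalent to provability in multiplicative exponential linear logic [6], and was shown decidable only in 2026 [2]. Göller, Haase, Lazić and Totzke [9] proved P-completeness in dimension one with unary updates, and Figueira et al. [8] proved PSPACE-completeness with binary updates.

In dimension two, Bizière, Hilaire, Leroux and Sutre [1] showed that reachability sets are effectively semilinear. To our knowledge, no elementary upper bound has been published. In dimension one, branching raises the complexity just as alternation would, which might suggest EXPTIME-hardness in dimension two. Mazowiecki and Pilipczuk [15] isolated a special case, a single counter confined to an interval, and left even its complexity open between PSPACE and EXPTIME.

We show that reachability in two-dimensional BVASS is PSPACE-complete, and that it is EXPTIME-hard in dimension three. Thus, unless PSPACE = EXPTIME, two is the largest dimension in which polynomial space suffices.

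The main obstacle is that one cannot simply guess a reachability tree, since it may need doubly exponentially many nodes (Section 3). The upper bound in Section 4 has three parts.

- An exchange argument shows that a large minimal tree contains many copies of one subtree, and that these can sometimes be replaced by a convex combination of cheaper subtrees. This already settles the question from [15].
- Using this, we show that exponential counter values suffice. This part builds on the combination of pumping and residue reachability in [9], and on the belts and sequentially enabled cycles that Czerwiński, Lasota, Löding and Piórkowski [4] use for VASS.
- We show that a polynomial-size table of established facts can always be improved, using trees of only exponential size, until the target follows from it.

Section 5 treats coverability and boundedness.

## 2 Preliminaries

For $v\in\mathbb Z^2$ we write $v=(v_x,v_y)$ and $|v|=\max(|v_x|,|v_y|)$. Order, congruence and minimum are taken componentwise, and a number compared with a vector is compared with both components. A set *positively spans* the plane if every vector is a non-negative combination of its elements. We use two published lemmas.

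**Lemma 1** (Steinitz; see [10]). *In any norm on $\mathbb R^2$, vectors of norm at most $1$ with sum $0$ can be ordered so that all prefix sums have norm at most $2$.*

Subtracting the mean shows that if the sum is $v$ instead, the prefix sums can be kept within distance $4$ of the segment $[0,v]$.

**Lemma 2** (Non-negative Cycle Lemma [4]). *There is a polynomial $P$ with the following property. Take a two-dimensional VASS with $m$ states and updates of norm at most $U$, and a run from the vector $0$ to a vector of norm greater than $P(mU)^m$. Then some configuration of the run enables a cycle of length at most $P(mU)$ whose effect is non-negative and non-zero.*

### 2.1 Branching Vector Addition Systems

A *BVASS$_k$* is a triple $(Q,\Delta,F)$, where $Q$ is a finite set of states and $F\subseteq Q$. The finite set $\Delta$ consists of transitions $(q,z,p)$ and $(q,z,p,p')$, with $z\in\mathbb Z^k$ written in binary. A *configuration* $q(v)$ consists of a state and a vector $v\in\mathbb N^k$.

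A *tree* is a finite tree labelled by configurations in which every inner node $q(v)$ has either

- one child $p(u)$, with $(q,v-u,p)\in\Delta$, or
- two children $p(u)$ and $p'(u')$, with $(q,v-u-u',p,p')\in\Delta$.

Updates are thus applied towards the root. The definition in [9] uses the opposite sign and has no update on branching transitions; neither difference matters.

A tree is *over* a set $A$ if all its leaves are labelled in $A$, and *$B$-bounded* if all its counters are at most $B$. A *reachability tree* is a tree over $F\times\{0\}$. Its root is *reachable*, and *$B$-reachable* if the tree is $B$-bounded. Let $\mathrm{reach}(q)$ be the set of $v$ such that $q(v)$ is reachable. We write $T_u$ for the subtree at $u$, count $u$ among its own descendants, and often identify a node with its vector.

> **Reachability in BVASS$_k$.** Given a BVASS$_k$ and a configuration $q(v)$ in binary, is $q(v)$ reachable?

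**Theorem 3.** *Reachability in BVASS$_2$ is PSPACE-complete.*

Throughout, $n=|Q|$, and $W\ge1$ bounds the norms of the updates.

A transition $(q,z,p)$ gives a *move* from $p$ to $q$ with *effect* $z$. A transition $(q,z,p,p')$ or $(q,z,p',p)$, together with a *side* configuration $p'(s)$, gives a move from $p$ to $q$ with effect $z+s$. Every edge of a tree, read upwards, is a move. Every effect is at least $-W$, so a child exceeds its parent by at most $W$.

A *cycle* at $q$ is a sequence of moves from $q$ to $q$. A sequence of moves is *executable* from a vector if the counters stay non-negative. It then preserves reachability, provided its sides are reachable. If it leads from $p(u)$ to $q(v)$, we say that $q(v)$ *descends to* $p(u)$. This relation is preserved by adding a non-negative vector to both ends.

**Lemma 4.** *Let $a,c\ge0$, and let $f$ be a real function on the nodes of a tree. Suppose that $f\le a$ at the leaves, and that at each inner node $f$ exceeds the sum over the children by at most $c$. Suppose also that $f(v)\le f(v')$ whenever an inner node $v'$ is a descendant of $v$ with the same state. Then $f\le2^n(a+c)$.*

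*Proof.* Pass from $v$ to a lowest such $v'$. Fewer states occur at inner nodes of the subtrees of its children. Induction on the number $j$ of these states gives the bound $2^ja+(2^j-1)c$. ∎

## 3 Lower Bounds

PSPACE-hardness in Theorem 3 is inherited from VASS [3]. In this section only, we describe updates from the root downwards.

Our first example shows why small trees cannot yield the upper bound. It forces even splits, an idea also used by Lazić and Schmitz [12].

**Proposition 5.** *For every $m$ there is a BVASS$_2$ of size $O(m)$ in which $q(0)$ is reachable, but only by trees with at least $2^{2^m}$ leaves.*

*Proof.* There are two options in state $q$. The first subtracts $(2^m,0)$ and enters a final state with loops $(-1,0)$ and $(0,-1)$. The second visits a state with loop $(-1,1)$, then a state with loop $(2,-1)$, adds $(2,0)$, and branches into two copies of $q$. Since $q(t,0)$ can branch into two copies of $q(t+1,0)$, the configuration $q(0)$ is reachable.

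Let $f(t)$ be the least number of leaves of a reachability tree with root $q(v)$, where $v_x+v_y\le t$. For $t<2^m$, an optimal tree branches into counter sums $t_1,t_2$ with $t_1+t_2\le2t+2$. Optimality forces $t_1,t_2>t$, so both equal $t+1$. Hence $f(t)\ge2f(t+1)$. ∎

**Proposition 6.** *Reachability in BVASS$_3$ is EXPTIME-hard.*

*Proof.* A countdown game is a graph whose edges carry positive binary weights. A position $(s,u)$ is winning if $u=0$, or if some weight $d\le u$ occurs on an edge from $s$ and $(s',u-d)$ is winning for every edge $(s,d,s')$. Deciding whether $(s_0,u_0)$ is winning is EXPTIME-complete [11].

Let $K>u_0$ and $C=K^2$, and encode $u$ by $(u,C-u,0)$. To multiply by $a/b$, repeat $(-b,b-a,2a)$, then repeat $(1,-1,1)$, then add $(0,0,-C)$.

Suppose we start from $(x,y,z)$ with sum at most $C$ and run the loops $i$ and $j$ times. They raise the sum by $ai+j\le bi+y\le x+y$. So the final sum is at most $C$. It equals $C$ only if the input encodes $bi$ and the output is $(C-ai,0,ai)$. This run exists whenever the input encodes $bi$ and $ai\le C$. Its output is the code of $ai$ with the counters rotated, and two rotated copies of the gadget with $a=b=1$ restore their order.

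We copy a value $u<K$ as in [15]. Multiply by $K+1$, add $(0,C,0)$ and branch. The first child checks that its second counter exceeds $C-K$, and the second child divides by $K$. A move of the game is simulated by $(-d,d,0)$ followed by copying to all successors. Every game state may also subtract $(0,C,0)$ and accept.

By induction from the leaves, every reachable configuration between gadgets has sum at least $C$. So in a reachability tree for the code of $u_0$, all these sums equal $C$ and all gadgets are exact. The children of a split then encode $u_1<K$ and a multiple $u_2$ of $K$, with $u_1+u_2=(K+1)u$. Hence $u_1=u$ and $u_2=Ku$. Thus the code of $(s_0,u_0)$ is reachable exactly when that position is winning. ∎

## 4 Reachability in BVASS$_2$

Section 4.1 develops the exchange argument. Sections 4.2–4.4 bound the counters, and Sections 4.5 and 4.6 give the algorithm.

### 4.1 Minimal Bounded Trees

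Fix $B\in\mathbb N$ and a finite abelian group $G$. In this subsection transitions and nodes also carry elements of $G$, which add up as the vectors do. So there are $N=n(B+1)^2|G|$ possible *labels* of nodes in $B$-bounded trees.

Let $A$ be any set of labels. A $B$-bounded tree over $A$ is *minimal* if no such tree with the same root has fewer nodes. Its subtrees are then minimal, no label repeats on a branch, and no inner node is labelled in $A$.

A *box* is a pair $\rho=(s,t)$ of powers of two not exceeding $B+1$. Let $\kappa$ be the number of such powers, and put
$$M=30N^2,\qquad L=5\kappa^2N^2M,\qquad \|d\|_\rho=16\max(|d_x|/s,\ |d_y|/t).$$

The *$x$-slack* of a node $v$ is $\min(v_x,B-v_x)+1$, and the $y$-slack is defined likewise. The node is *$\rho$-safe* if its slacks are at least $s$ and $t$. Adding an integer vector of $\rho$-norm below $16$ then keeps it in $[0,B]^2$. A $\rho$-safe node is *$x$-critical* if its $x$-slack is below $2s$, and *$y$-critical* if its $y$-slack is below $2t$.

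The *$\rho$-cells* are the half-open rectangles of the grid with mesh $(s/16,t/16)$. The *$\rho$-window* of a node consists of its state, the box $\rho$, and its $\rho$-cell.

A *$\rho$-fan* from $u$ to $v$ is a set of $M$ descendants of $u$, called *copies*, that have the label of $v$. All nodes on the paths from $u$ to the copies must be $\rho$-safe, except possibly the copies themselves.

The *level* of $u$ is $\log_L|T_u|$, where $|T_u|$ counts nodes.

**Lemma 7.** *Every minimal tree has a path from the root to a node of level below $1$, called a typical path, with these properties:*

1. *Levels drop by less than $1$ in each step.*
2. *If $u$ is at least one level above $v$ on the path, and the nodes from $u$ to $v$ (excluding $v$) are $\rho$-safe, then there is a $\rho$-fan from $u$ to $v$.*

*Proof.* Take the path to a uniformly random node, and condition on its passing through $u$. It then passes through a given descendant $v$ with probability $|T_v|/|T_u|$. The probability that it ends at $u$ although $|T_u|\ge L$, or that its next step violates (1), is at most $3/L$.

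Fix a box and a label for which $u$ has no fan. Fewer than $M$ nodes with this label can violate (2), and each is visited with probability at most $1/L$. Since a branch has at most $N$ nodes, the total probability of failure is at most $N(3+\kappa^2NM)/L<1$. ∎

**Definition 8.** Suppose some windows are declared *registered*. A node is *$\rho$-registered* if its $\rho$-window is.

- A *crossing* consists of a box $\rho$ and two nodes joined by a $\rho$-safe downward path. One is $x$-critical, the other is $y$-critical, and neither is $\rho$-registered. The two nodes may coincide.
- A *ladder* consists of boxes $\rho_0\le\rho$ and nodes $w,u,e$, with $\rho$-fans from $w$ to $u$ and from $u$ to $e$. The node $u$ is $\rho$-registered and $e$ is $\rho_0$-registered.

**Lemma 9.** *Let a minimal tree have at least $K(r)=L^{r(20\kappa^2+3)+2}$ nodes. Then a typical path has $r$ segments of inner nodes, at least one level apart, each containing a crossing or a ladder.*

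*Proof.* Measure segments in levels. By Lemma 7(1) there are $r$ suitably separated segments of length at least $20\kappa^2$. Take one that contains no crossing.

The *profile* of a subsegment $I$ is the largest box $\rho$ for which all its nodes are safe. Then $I$ has critical nodes of both kinds. Since there is no crossing, all critical nodes of one kind are $\rho$-registered. Call these the *pivots* of $I$. A subsegment avoiding the pivots has a strictly larger profile, and a profile can increase at most $2\kappa-2$ times.

Start with the whole segment. While all pivots are less than $8\kappa+1$ levels below the top, delete everything down to the lowest pivot. Each round loses less than $8\kappa+2$ levels and increases the profile, so this stops before the segment is exhausted. We obtain a segment $I$ of length more than $8\kappa$ and a node $e$ just below it, such that $e$ is $\rho_0$-registered for some $\rho_0$ not exceeding the profile of $I$.

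If a pivot $u$ of $I$ is at least one level away from both $e$ and the top $w$ of $I$, then Lemma 7 gives a ladder. Otherwise, delete the top of $I$ down to the lowest pivot near $w$, if there is one. Likewise delete the bottom up to the highest pivot near $e$, if there is one, and make that pivot the new $e$. This preserves the condition on $e$, loses less than $4$ levels, and increases the profile. Hence we find a ladder. ∎

Fans can be used in two ways.

**Lemma 10** (Exchange). *Let a minimal tree have a $\rho$-fan from $w$ to $u$. Let $\Omega$ be a set of labels with the state of $u$, at $\rho$-distance at most $3$ from $u$, each having a $B$-bounded tree over $A$ that is smaller than $T_u$. Then the vector of $u$ is not in the convex hull of the vectors of $\Omega$.*

*Proof.* Otherwise, Carathéodory's theorem and Cramer's rule give $du=\sum_{i\le3}d_i\omega_i$ with $\omega_i\in\Omega$, $d_i\in\mathbb N$ and $1\le d=\sum d_i\le(B+1)^2$. Replace $d|G|\le M$ copies of $u$ by the smaller trees, using $\omega_i$ exactly $d_i|G|$ times.

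By Lemma 1 we can assign them from left to right so that all prefix sums of the differences $\omega_i-u$ have $\rho$-norm at most $6$. The copies below any node form an interval in this order. So each node above the copies changes by at most $12$ in $\rho$-norm and stays in $[0,B]^2$. The label of $w$, including its group element, is unchanged. This contradicts minimality. ∎

**Lemma 11** (Rays). *Let a $B$-bounded tree over $A$ have a $\rho$-fan from $u$ to $e$. Let $\bar e$ have the state of $e$ and a $B$-bounded tree over $A$ with $m$ nodes, and let $0<\|\bar e-e\|_\rho<1$. Then for some $k\ge1$ with $1\le\|k(\bar e-e)\|_\rho<2$, a label with the state of $u$ and vector $u+k(\bar e-e)$ has a $B$-bounded tree over $A$ with at most $|T_u|+Mm$ nodes.*

*Proof.* The least $k$ with $\|k(\bar e-e)\|_\rho\ge1$ is at most $M$. Replace $k$ copies of $e$ by the tree for $\bar e$. ∎

**Proposition 12.** *In dimension one, minimal trees have at most $2^{\mathrm{poly}(n+\log(B+1)+\log|G|)}$ nodes, independently of $A$ and of the transitions.*

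*Proof.* Represent each value $x$ by $(x,x)$. For each box $(s,s)$, register the windows that contain a critical point of the diagonal. There are at most $34n\kappa$ such windows, and there are no crossings.

Suppose a minimal tree has at least $K(r)$ nodes, where $r=2(34n\kappa)^2+1$. By Lemma 9 it has three ladders $(w_i,u_i,e_i)$, numbered upwards, in which the $u_i$ share their registered window and so do the $e_i$.

If $e_1$ and $e_2$ have the same vector, this contradicts Lemma 10 for the fan from $u_2$ to $e_2$. Otherwise apply Lemma 11 at $u_1$ in direction $e_2-e_1$, and at $u_2$ in direction $e_1-e_2$. We obtain points on both sides of $u_3$ on the diagonal, within distance $3$ of it. Their trees have at most $(M+1)|T_{u_2}|<|T_{u_3}|$ nodes. This contradicts Lemma 10 for $u_3$. ∎

A tree of exponential size can be guessed in polynomial space by always processing the smaller subtree first. Together with PSPACE-hardness in the non-branching case [7], this answers the question from [15].

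**Corollary 13.** *Deciding whether a configuration of a BVASS$_1$ is $B$-reachable, with $B$ given in binary, is PSPACE-complete.*

### 4.2 Belts and Residues

Fix a BVASS$_2$. A number is *small in $X$* if it is at most $2^{p(n+\log W+\log X)}$, for a polynomial $p$ that depends only on the statement at hand. It is *small* if it is small in $2$. Such bounds can be composed any fixed number of times.

A *belt of size $X$* is a set $\{v\in\mathbb N^2:|\psi(v)|\le X\}$, where $\psi(v)=av_x-bv_y$ with coprime $a,b\in[0,X]$. Its *long* coordinates are those in which its direction $(b,a)$ is non-zero. A coordinate that is not long equals $\pm\psi$. For $Y\ge1$, a vector of the belt with norm at least $X(Y+1)$ has long coordinates at least $Y$.

Given a belt and a modulus $\delta$, write $v\approx v'$ if $\psi(v)=\psi(v')$ and $v\equiv v'\pmod\delta$.

**Lemma 14.** *For every $X$ there is $Z>X$, small in $X$, with the following property. Let $T$ be a tree with root $q(v)$ that lies in one belt of size $X$. Let $\delta\le X$ and $Z'\ge Z$. Suppose that some leaves $p(u)$, including all those of norm at least $Z$, are given substitutes $p(u')$ with $u'\approx u$ and $Z\le|u'|\le Z'$. Suppose also that some leaf has a substitute or some node has norm at least $Z$.*

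*Then there is a $ZZ'$-bounded tree, over the substitutes and the remaining leaves of $T$, with root $q(v')$, where $v'\approx v$ and the long coordinates of $v'$ are at least $X$.*

*Proof.* Let $\Sigma$ be the bound of Proposition 12 for $2n$ states, counter bound at most $2X$ and groups of order at most $X^2$. Put $Z=4X(X+\Sigma W)$.

Call a node *high* if it has a substitute or has norm at least $Z$. Cut $T$ at the topmost nodes that have no high proper descendant. Each leaf of the resulting top part either has a substitute or roots a $3Z$-bounded subtree without substituted leaves. Flag the inner nodes and the high leaves of the top part. Every inner node then has a flagged child.

Project each node to its state, its flag, its $\psi$-value and its residue in $\mathbb Z_\delta^2$. This gives a tree of a one-dimensional system in which each transition has a flagged parent and at least one flagged child. Apply Proposition 12 on the interval spanned by the occurring $\psi$-values, shifted to start at $0$. We get a tree with the same root and at most $\Sigma$ nodes, over the projected leaves.

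Attach a corresponding substitute or subtree to each leaf, and recompute the vectors upwards. Each flagged node has a high leaf below it, so its long coordinates are at least $(X+\Sigma W)-\Sigma W=X$. A coordinate that is not long is non-negative by the choice of interval. All norms are at most $\Sigma(3Z'+W)\le ZZ'$. ∎

A tree is *$X$-thin* if every node lies, together with its children, in some belt of size $X$. The belt may depend on the node.

**Lemma 15.** *There is $Y$ small in $X$ such that the following holds for the root $q(v)$ of every $X$-thin reachability tree.*

1. *If $|v|\le X$, then $q(v)$ is $Y$-reachable.*
2. *For every $\delta\le X$ and every belt of size $X$ containing $v$, some $q(v')$ with $v'\approx v$ and $v'\ge\min(v,X)$ is $Y$-reachable.*

*Proof.* Let $m=n(2X+1)$. Choose $X'>\max(X,2mW)$, small in $X$, so that a vector of norm at least $X'$ lies in at most one belt of size $X$ and has long coordinates at least $mW$ there. Call nodes of such norm *large*.

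The *excursion* of a large node is its subtree, cut at the first nodes that are not large. It lies in a single belt. Put $X''=2(X'+W)+2mW$, take $Z$ from Lemma 14 for $X''$, and put $Y=Z^2+3mW$.

We show by induction on height that every node that is not large is $Y$-reachable, which gives (1). It suffices to treat its large children, and these have norm at most $X'+W$.

In the excursion of such a child, consider a downward path to a node of norm at least $Z$. The counter sum grows by at most $2W$ per step. Among the first $m+1$ nodes at which the sum attains a new maximum, two agree in state and $\psi$-value. Decompose the moves between them into simple cycles of the graph on pairs (state, $\psi$-value). One of these cycles decreases the counter sum.

This cycle has at most $m$ moves and is based at a large node $u$ with $|u|\le X''$. Its effect is $-\pi$, where $\pi$ points along the belt and $\pi_x+\pi_y\le2mW$. Its sides have norm below $2mW$, so they are $Y$-reachable by induction. It is executable from $u+k\pi$ for all $k\ge1$: the long coordinates are at least $mW$, and any other coordinate takes the same values as in the tree.

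Apply Lemma 14 to the excursion of $u$, with modulus $\pi_x+\pi_y$ and no substitutes. It gives a $Z^2$-bounded tree, over $Y$-reachable leaves, whose root vector is $u+k\pi$ for some $k\in\mathbb N$. Executing the cycle $k$ times shows that $u$ is $Y$-reachable. After we replace the subtrees at all topmost such $u$, the rest of the excursion has norm below $Z$. This completes the induction.

For (2), take $v'=v$ unless $v$ is large and its excursion reaches norm $Z$. In that case apply Lemma 14 to the excursion. ∎

**Lemma 16.** *There is $Y$ small in $X$ such that, for every reachable $q(v)$ and every $\delta\le X$, some $q(v')$ with $v'\equiv v\pmod\delta$ and $v'\ge\min(v,X)$ is $Y$-reachable.*

*Proof.* Let $\Sigma$ be as in Lemma 14 and put $X'=X+\Sigma W$. Now call a node of a reachability tree high if both its counters are at least $X'$. A subtree without high nodes is $(X'+W)$-thin, using horizontal and vertical belts.

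If $u$ has no high proper descendant, apply Lemma 15(2) to its children. This gives a tree, with counters small in $X$, for some $u'\equiv u$ with $u'\ge\min(u,X')$. If $u$ is the root, we are done.

Otherwise cut, flag and shrink the top part as in Lemma 14, projecting only to states, flags and residues. In the resulting tree, every flagged node has both counters at least $X'-\Sigma W=X$. ∎

### 4.3 Pumping from the Leaves

A cycle has *cost at most $X$* if it has at most $X$ moves and its sides are $X$-reachable.

**Definition 17.** Let $w_1,\dots,w_j$, with $j\le4$, be nodes of a reachability tree, each a descendant of the next. Let $\gamma_i$ be a cycle of cost at most $X$ at the state of $w_i$. Let $g_i$ be the total effect of $\gamma_1,\dots,\gamma_i$, and put $g_0=0$. Suppose that all $g_i\ge0$, and that $\gamma_i$ is executable from $w_i$ in every coordinate in which $g_{i-1}$ vanishes. If $g_j\ne0$, then $g_j$ is a *gain* of the tree, of *order* $j$ and cost at most $X$.

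Gains can be *extended* as follows. Let $g$ be a gain of $T_w$ of order $j<4$. Let $\gamma$ be a cycle at the state of $w$, with effect $\eta$, that is executable from $w$ wherever $g$ vanishes. Repeating the cycles shows that every non-zero vector $ag+b\eta\ge0$, with integers $a,b\ge1$, is a gain of order $j+1$. Costs grow by a factor of at most $\max(a,b)$.

**Lemma 18.** *There is $Y$ small in $X$ with the following property. Let a reachability tree for $q(v)$ have gains $g,g'$ of cost at most $X$, and let $\delta\le X$. Then there is $v_0\equiv v\pmod\delta$ with $v_0\ge\min(v,X)$ such that $q(v_0+kg+k'g')$ is $Y(1+k+k')$-reachable for all $k,k'\in\mathbb N$.*

*Proof.* Extend the system by at most eight marks, one for each node $w_i$ of the two gains. States record the set of marks placed in the current subtree, and the sets of two siblings must be disjoint. The mark of $w_i$ can be placed once, in the state of $w_i$, when the preceding mark of its gain (if any) is present. Placing it subtracts and then adds $\min(w_i,XW)$.

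Lemma 16 for the extended system gives a tree whose counters are small in $X$, with a root congruent to $v$ and at least $\min(v,X)$. The marked nodes witness the same gains, because a cycle of cost at most $X$ lowers a counter by at most $XW$.

Put $J=\delta XW$, and insert $k+(4-i)J$ copies of $\gamma_i$ at the $i$-th marked node of $g$. These multiplicities decrease with $i$, so each old node changes by a non-negative combination of the $g_i$. Before any copy of $\gamma_i$, the change is at least $Jg_{i-1}$, so that copy is executable. The root changes by $kg$ plus a fixed non-negative vector divisible by $\delta$.

Do the same for $g'$. Since all changes are non-negative, the two insertions are compatible. ∎

**Lemma 19.** *There is a small $X_0\ge nW$ such that every reachability tree with a node of norm at least $X_0$ has a gain of order $1$ and small cost.*

*Proof.* Pass to a lowest such node, so that the tree $T$ is $(2X_0+W)$-bounded. All gains constructed below have cost small in $X_0$. We assume that none of them exists and bound the root by a small number independent of $X_0$. Choosing $X_0$ above that number proves the lemma.

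First, no node is greater than or equal to a descendant with the same state and a different vector. Otherwise the moves between them, with repeated configurations removed, would give a gain.

Let $m_q$ be the supremum of $\min(v_x,v_y)$ over $\mathrm{reach}(q)$. Choose $D\in[nW+1,2nW+1]$ so that no $m_q$ lies in $[D,D+W)$. Call a state, and a node with that state, *rich* if $m_q\ge D$, and *poor* otherwise. By the choice of $D$, the parent of a rich node is rich.

*Poor nodes.* For poor $q$ and $\xi\ge D$, let $y_q(\xi)<D$ be the largest $v_y$ with $v\in\mathrm{reach}(q)$ and $v_x\ge\xi$, or $-1$ if there is none. These functions are non-increasing. So there is a small $\xi\ge D+W$ with $y_q(\xi)=y_q(\xi-W)$ for all poor $q$.

Call a poor node $q(v)$ *wide* if $v_x\ge\xi$, and define its *deficit* as $y_q(\xi)-v_y\in[0,D-1]$. Replacing its wide children by configurations that attain their maxima leaves the first counter at least $\xi-W$. Hence its deficit is at least the sum of the deficits of its wide children.

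Below a wide node of deficit $0$, the state determines the second counter for as long as the nodes stay wide. Lemma 4 therefore bounds the first counter of such a node by $a=2^n(\xi+W)$.

Now let $v$ have positive deficit. The wide nodes of positive deficit connected to $v$ from below form a tree with fewer than $D$ leaves. It splits into fewer than $2D$ non-branching paths. On each path, the segments between equal pairs (state, second counter) have non-positive effect on the first counter. Deleting them leaves at most $nD$ nodes. Hence $v_x\le2nD^2(2a+W)$.

By symmetry, all poor nodes have norm at most some small $a'$.

*Rich nodes.* A move of $T$ from a rich node with a rich side lies on no cycle of moves of $T$. Otherwise, use Lemma 16 to replace the side by one with both counters at least $D$, and close the cycle with at most $n-1$ moves. All non-empty prefixes have effect at least $D-nW>0$, so this is a gain. Consequently a branch contains fewer than $n$ such moves.

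If the root is rich, follow rich children downwards as long as possible, preferring the larger counter sum. Read this path upwards as a run of a VASS, started from $0$ by one extra transition. All updates have norm at most $2a'+W$, except for the moves with a rich side. Those change a counter sum $\sigma$ to at most $2\sigma+2W$.

Replace each exceptional move by adding $(W,W)$ and passing through three new states. The first has loop $(-1,1)$, the second has loop $(2,-1)$, and the third has loops $(-1,1)$ and $(-1,0)$. This gadget can produce the required vector. Its states lie on no cycle with non-zero non-negative effect. Any other such cycle enabled along the run would be a gain, so Lemma 2 bounds the root by a small number. ∎

**Lemma 20.** *There is a small $X_1$ such that every reachability tree with a node $v$ satisfying $v_y\ge X_1$ has a gain $g$ with $g_y>0$, of order at most $2$ and cost at most $X_1$.*

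*Proof.* Let $v_y>2^n(X_0+W)$, and cut $T_v$ at the first nodes with second counter below $X_0$. By Lemma 4 there is a cycle, and hence a simple cycle, that increases the second counter and is based at a node $w$ with $w_y\ge X_0$.

Replace its sides using Lemma 16 with $X=nW+1$. It still increases the second counter, has small cost, and is executable from $w$ in that coordinate. Take a gain of $T_w$ from Lemma 19. If its second coordinate is zero, extend it by this cycle. Finally, choose $X_1$ above $2^n(X_0+W)$ and above the resulting cost. ∎

**Lemma 21.** *For $X\ge nW$ there is $Y$ small in $X$ with the following property. If $T$ is a reachability tree with root $q(r)$ and $r_x\le X$, then $q(r)$ is $Y$-reachable or $T$ has a gain $g$ of cost at most $Y$ with $g_y>Xg_x$.*

*Proof.* We will choose bounds $X_1\le X_2\le Y$, in this order. Assume that $T$ has no gain as in the statement.

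Call a node *tall* if it has a descendant with second counter at least $X_1$. By Lemma 20 and our assumption, the subtree of a tall node has a gain $g^0$, of order at most $2$ and cost at most $X_1$, with both coordinates positive.

Let $\Phi=\{a/b:1\le a,b\le X\}$. For tall $v$, let $\lambda_v$ be the largest $\lambda\in\Phi$ such that $g_x\ge\lambda g_y$ for all gains $g$ of $T_v$ of order at most $3$ and cost at most $X_2$. The value $1/X$ always qualifies. For other nodes put $\lambda_v=X$.

Define $\psi_v(x,y)=x-\lambda_vy$. If $u$ is a descendant of $v$, then $\psi_v\ge\psi_u$ on $\mathbb N^2$.

**Claim.** If $v'$ is a tall descendant of $v$ with the same state, then $\psi_v(v)\ge\psi_v(v')$.

We first note two consequences for any subtree $T_v$ throughout which the claim holds. Put $Z=2^n(XX_1+2XW)$.

(a) *Every node $u$ of $T_v$ has $\psi_u(u)\ge-Z$.* Nodes that are not tall satisfy $\psi_u(u)\ge-XX_1$. For the others, apply Lemma 4 to $-\psi_u(u)$, cutting at the first nodes that are not tall.

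(b) *If $\psi_v(v)\le X'$, then $T_v$ is thin with a parameter small in $X+X'$.* A path from a tall node $u$ up to $v$ splits into cycles and fewer than $n$ single moves. Along a cycle, $\psi_w(w)$ does not decrease. Along a single move it decreases by at most $2Z$, by (a). So $\psi_u(u)\le X'+2nZ$. Each child $c$ of $u$ then satisfies $-Z\le\psi_u(c)\le\psi_u(u)+2Z$. Nodes that are not tall lie in a horizontal belt together with their children.

We prove the claim by induction on the height of $v$. If it fails, the moves from $v'$ to $v$ contain a simple cycle with negative $\psi_v$-effect. By (a) its sides have $\psi_v$-values at least $-Z$, and hence at most $2nZ$. By (b) their subtrees are thin. Lemma 15(2) replaces the sides without changing their $\psi_v$-values. We obtain a simple cycle of cost small in $X$ whose effect $\varepsilon$ satisfies $\psi_v(\varepsilon)<0$.

Connect it to the state of $v$ by a cycle of at most $2n$ moves, with sides supplied by Lemma 16. Taking the simple cycle $k$ times gives a cycle at that state with effect $\eta_k=\eta_0+k\varepsilon$. No bound so far depends on $X_2$ or $Y$. There are two cases.

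- *$\varepsilon_x\ge0$.* Then $\varepsilon_y>0$. For suitable $a,k$ small in $X$, the vector $ag^0+\eta_k$ is non-negative and has negative $\psi_v$-value. It is a gain of $T_v$ of order at most $3$. We choose $X_2$ to bound its cost, and it then contradicts the definition of $\lambda_v$.

- *$\varepsilon_x<0$.* We first find a gain $g$ of $T_v$, of order at most $3$ and cost at most $X_2$, with positive coordinates and $|\varepsilon_x|g_y+g_x\varepsilon_y>0$. If $\varepsilon_y\ge0$, take $g^0$. Otherwise both entries of $\varepsilon$ lie in $[-nW,-1]$, so $\varepsilon_x/\varepsilon_y$ belongs to $\Phi$ and exceeds $\lambda_v$. The maximality of $\lambda_v$ provides $g$, and $g_x>0$ by our assumption.

  For some $k$ small in $X$, the vector $\eta=\eta_k$ also satisfies $\eta_x<0$ and $|\eta_x|g_y+g_x\eta_y>0$. Then $|\eta_x|g+g_x\eta$ is a gain with first coordinate $0$. We choose $Y$ to bound its cost, and it then contradicts our assumption.

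This proves the claim. At the root, $\psi_r(r)\le X$. So $T$ is thin by (b), and $r_y\le X(X+Z)$ by (a). Lemma 15(1) finishes the proof, after enlarging $Y$. ∎

### 4.4 Bounding the Counters

We first strengthen Lemma 16 so that one counter is preserved exactly.

**Lemma 22.** *There is $Y$ small in $X$ such that, whenever $q(x,y)$ is reachable and $x,\delta\le X$, some $q(x,y')$ with $y'\equiv y\pmod\delta$ and $y'\ge\min(y,X)$ is $Y$-reachable.*

*Proof.* Assume $X\ge nW$, and let $T$ be a reachability tree for $q(x,y)$. A *drain* is a simple cycle of moves of $T$ that decreases the first counter. Its sides have first counter below $nW$.

Let $j\le n$ be the number of states that have a drain. By induction on $j$ we prove the bound $Y_0^{j+1}$, where $Y_0$ is small in $X$ and independent of $j$. Put $b=Y_0^j$.

For each of these $j$ states, choose a drain that minimises the greatest height of the subtrees at its sides. These subtrees have no drain of their own at that state. By induction we can replace the sides by $b$-reachable ones with the same first counter.

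Cut $T$ at the topmost nodes $w$ such that $w_x\ge nW$ and the state of $w$ has a drain. Above the cut, a stretch of nodes with first counter at least $nW$ contains no drain. Hence the top part lies in the vertical belt of size $X'=X+(n+1)W$. Take $Z$ from Lemma 14 for $X'$.

Apply Lemma 21 to each cut node $w$. If it gives a tree for $w$ with counters small in $X$, keep that tree, and let $w$ be its own substitute if $|w|\ge Z$.

Otherwise $T_w$ has a gain $g$ with $g_y>nWg_x$. Let the chosen drain at $w$ decrease the first counter by $a$. Lemma 18 gives a base vector $v_0\equiv w\pmod{a\delta}$ with $(v_0)_x\ge w_x$. Let $k$ be the least multiple of $a\delta$ with $k\ge Z+nW(v_0)_x$. Starting from $v_0+kg$, execute the drain
$$t=\bigl((v_0)_x-w_x+kg_x\bigr)/a$$
times. The number $t$ is a multiple of $\delta$. The first counter stays non-negative and ends at $w_x$. The second stays at least $kg_y-nWt\ge Z$ and ends congruent to $w_y$ modulo $\delta$. This gives a substitute for $w$, with a tree whose counters are at most $b$ times a number small in $X$.

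If there are no substitutes and the top part has no node of norm at least $Z$, we are done with $y'=y$. Otherwise apply Lemma 14. Its bound is linear in $Z'$, so the result is $Y_0b$-bounded for a suitable $Y_0$. ∎

Lemmas 20–22 also hold with the counters exchanged.

**Theorem 23.** *There is a small $B$ such that every reachable configuration $q(0)$ is $B$-reachable.*

*Proof.* Let $D_0\ge W$ be the bound of Lemma 16 for $X=W$. Let $D\ge D_0$ be the bound of Lemma 22 for $X=D_0$. For every reachable $p(s)$ with $|s|>D$, there is a $D$-reachable $p(s')$ with
$$\min(s,W)\le s'\le s.$$
This follows from Lemma 16 if $s\ge D_0$, and from Lemma 22 otherwise.

We show by induction on the height of a reachability tree that its root is $B$-reachable whenever it has norm at most $D$.

Form a VASS from the reversed moves of the tree, with each side $s$ of norm above $D$ replaced by $s'$. Add loops $(-1,0)$ and $(0,-1)$ at every state, and a transition from a new initial state that produces the root. Each downward path of the tree becomes a run: before a modified move, subtract $s-s'$ using the loops. This is possible because $s'\ge W$ in each coordinate where $s'\ne s$.

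By Lemma 2 there is a small $X$ such that any path, by the time it first exceeds norm $X$, enables a cycle of small length with non-zero non-negative effect. Delete the added loops from this cycle. It is then enabled at a node $u$ of the path with $|u|\le X+W$, and has a small effect $\pi\ge0$, $\pi\neq0$. Its sides are $B$-reachable, either by induction or because we take $B\ge D$.

Read upwards, the cycle leads from $u+(k+1)\pi$ to $u+k\pi$ for every $k\in\mathbb N$. So it suffices to find a tree with small counters for some $u+k\pi$.

If one coordinate of $\pi$ is zero, Lemma 22 with modulus $|\pi|$ provides such a tree.

Otherwise apply Lemma 21 to $T_u$ for both counters, with a parameter at least $|u|$ and $|\pi|$. Either $u$ itself has such a tree, or $T_u$ has gains $g,g'$ of small cost whose cone contains $\pi$ in its interior. In the latter case take $v_0$ from Lemma 18 with $\delta=|\det(g,g')|$. For a sufficiently large but small multiple $k$ of $\delta$, the vector $u+k\pi-v_0$ lies in that cone and in $\delta\mathbb Z^2\subseteq\mathbb Zg+\mathbb Zg'$. It is therefore a combination of $g$ and $g'$ with small natural coefficients, and Lemma 18 gives the tree.

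None of these bounds depends on $B$, so we can choose $B$ above all of them. Replacing the subtrees at the topmost such nodes $u$ gives a $B$-bounded reachability tree. ∎

### 4.5 Tables

Fix $B\ge W$ from Theorem 23, and use the notation of Section 4.1 with the trivial group. Put $h=30NB\le M$. Let $K$ be an exponential bound, to be fixed in Section 4.6.

Let $\Lambda_q$ be the set of integer affine combinations of vectors $v\in\mathrm{reach}(q)$ with $v\ge B$. A *table* $\Theta$ has three kinds of entries, all with vectors in $[0,B]^2$:

- reachable configurations;
- *samples* $(q,c)$, where $c\in\Lambda_q$;
- *thresholds* $(q,w)$, where every $v\in\Lambda_q$ with $v\ge w$ belongs to $\mathrm{reach}(q)$.

Let $A(\Theta)$ consist of $F\times\{0\}$, the configurations in $\Theta$, and every $B$-bounded $q(v)$ such that $v$ is an integer affine combination of samples for $q$ and dominates a threshold for $q$. Membership in $A(\Theta)$ is decidable in polynomial time.

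Let $D(\Theta)$ be the set of roots of trees over $A(\Theta)$ with at most $9MK$ nodes, with no bound on the counters. All its elements are reachable, and membership is decidable in polynomial space.

A *$\Theta$-move* is a move whose side, if any, lies in $D(\Theta)$ and has norm at most $B$. A state $q$ is *free* if the effects of cycles at $q$ with at most $3N$ $\Theta$-moves positively span the plane. A configuration $q(w)$ is *open* if $q$ is free and $q(w)$ descends by $\Theta$-moves to some $q(v)$ with $v\ge h$.

The table *justifies* a triple $(q,c,w)$ if

1. $q(w)$ is open;
2. $D(\Theta)$ contains some $q(v_0)$ with $v_0\ge h$; and
3. some $B$-bounded tree over $A(\Theta)$, with at most $9MK$ nodes and root state $q$, has two incomparable nodes labelled $q(c)$.

**Lemma 24.** *If $\Theta$ justifies $(q,c,w)$, then $(q,c)$ is a sample and $(q,w)$ is a threshold. Justification is decidable in polynomial space.*

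*Proof.* Let $C$ be the monoid of effects of cycles at $q$ with reachable sides. Since it positively spans the plane, it contains a negative multiple of each of its elements. So it is a subgroup of $\mathbb Z^2$, and in particular a finitely generated monoid. By Lemma 1, any two sufficiently large vectors with difference in $C$ are connected by an executable cycle.

The cycles witnessing freeness have prefix effects of norm at most $6NB=h/5$. For some $m\ge1$, both $(m,m)$ and $(-m,-m)$ are sums of their effects. By Lemma 1, every $v\ge h$ is therefore connected to $v+(m,m)$ in both directions. Hence all $v\ge h$ in $v_0+C$ belong to $\mathrm{reach}(q)$. This also gives $v_0+C\subseteq\Lambda_q$.

Let $v\in\mathrm{reach}(q)$ with $v\ge B$. In the tree from (3), the path from the first $q(c)$ to the root is a cycle. Replacing the second $q(c)$ by $q(v)$ keeps its sides reachable and changes its effect by $v-c$. Thus $\Lambda_q\subseteq c+C$, and so $\Lambda_q=v_0+C=c+C$.

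Finally, by (1), each $v\ge w$ in $\Lambda_q$ descends to some $v'\ge h$ in the same coset. Hence $q(v)$ is reachable.

To check freeness, guess at most four positively spanning cycles. The rest of (1) is coverability in a two-dimensional VASS whose transitions are recognisable in polynomial space. Rackoff's argument [16] bounds a shortest witness polynomially in $n$, $B$ and $h$, independently of the number of transitions. For (2) and (3), guess the trees. ∎

We now show that many crossings yield a justified triple. A *chain* is a sequence of crossings of inner nodes on a typical path, listed downwards and at least one level apart. We name a crossing by its upper node $c$, and write $c'$ for its lower node. Every node is $(1,1)$-safe, so each upper node of a chain has $M$ copies of every later upper node below it.

For each power of two $s\le B+1$, consider the intervals $[is/16,(i+1)s/16)$ that contain a counter value with slack in $[s,2s)$. Let $\Xi$ be the set of their least integers. Then $|\Xi|\le34\kappa$.

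**Lemma 25.** *There is $r$, polynomial in $n+\log B$ and independent of $K$, with the following property. Let $T_1,\dots,T_r$ be trees with at most $3K$ nodes, each minimal over a subset of $A(\Theta)$ and each containing a chain of $r$ crossings. Suppose that crossings in different trees have no window in common. Then $\Theta$ justifies some $(q,c,w)$, where $q(c)$ is a node of one of the crossings, $w\le c$, and $w$ has a coordinate in $\Xi$.*

*Proof.* We repeatedly colour the crossings with polynomially many colours. Each time, we keep the most frequent colour in each chain, and then keep the chains with the most frequent remaining colour. We call this *selecting*. It is done a fixed number of times, so a polynomial $r$ leaves at least three chains of length at least $\log_2(4B^2)+6$. All descents below use $\Theta$-moves, which include the moves of the $T_j$.

**Step 1: Separating the crossings.** By selecting, and by the symmetry of the counters, we may assume the following.

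- All crossings have the same box $(s,t)$.
- The upper nodes are $x$-critical, have the same state $q$, and lie in the same column of cells. Their row indices agree modulo $32$.
- The lower nodes are $y$-critical, have the same state, and lie in the same row of cells. Their column indices agree modulo $32$.
- Either all upper nodes are open or none is.

Crossings $a,b$ from different trees have different windows. Therefore
$$|a_x-b_x|<\tfrac s{16},\quad |a_y-b_y|>t,\qquad |a'_x-b'_x|>s,\quad |a'_y-b'_y|<\tfrac t{16}. \tag{1}$$

Take three crossings from different trees, none first or last in its chain. Name them $a,b,c$ so that $c_y$ is the largest second counter and $b'_x>a'_x$. Let $w_x\in\Xi$ be the least integer of the common column, and let $w_y=c_y$. Then $w\le c$.

The path from $b$ to $b'$ is $(s,t)$-safe, so we can descend along it starting from $w$. By (1),
$$w\ \text{ descends to }\ b'+w-b\ \ge\ a'+(s/2,t/2). \tag{2}$$

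**Step 2: The open case.** Suppose that the upper nodes are open. The node $a'$ descends to the next upper node of its chain, so $q(w)$ is open by (2). The upper node preceding $c$ has two copies of $c$ below it. It remains to find a large element of $D(\Theta)$.

For this purpose rename the three crossings so that $a_y$ is the least second counter and $c'_x>b'_x$. In the subtree of $b$, replace the subtree of $b'$ by that of $c'$. By (1) and safety, all counters stay non-negative. The root becomes $b+c'-b'\ge a+(1,1)$.

Substitute this tree for the $M$ copies of $a$ below the preceding upper node. The result has at most $9MK$ nodes, and its root has state $q$ and both counters at least $M\ge h$. So the triple is justified.

From now on no upper node is open, and we derive a contradiction.

**Step 3: A maximal surplus.** Fix the set $E$ of configurations to which the present upper nodes descend. A *surplus* of $p(v)\in E$ is a pair $S$ of powers of two, each at most $8B$, such that $E$ contains some $p(u)$ with $u\ge v+S-(1,1)$. Let $\alpha(v)$ be the largest area $S_xS_y$ of a surplus. Surpluses are inherited along descents, so $\alpha$ does not decrease along them.

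Select so that all upper nodes have the same value $\alpha$. Then keep chains whose first nodes have a common surplus $S$ of this area. Call a configuration *steady* if it lies on a descent between two of the remaining upper nodes. It has surplus $S$ and no surplus of larger area.

For steady $v,u$ in $[0,B]^2$ with the same state,
$$|v_x-u_x|\le S_x/2\quad\Longrightarrow\quad|v_y-u_y|\le3S_y, \tag{3}$$
and symmetrically. Indeed, if $u_y>v_y+3S_y$, then the surplus of $u$ gives $v$ the larger surplus $(\lceil S_x/2\rceil,4S_y)$.

Applying (2) to three of the remaining crossings gives $st\le4S_xS_y$. So $s\le2S_x$ or $t\le2S_y$. In the first case, (1) and (3) for upper nodes give $t\le3S_y$. In the second, (1) and (3) for lower nodes give $s\le3S_x$. In both cases $(s,t)\le3S$.

Call a node *marginal* if its $x$-slack is at most $6S_x$ or its $y$-slack is at most $6S_y$. All nodes of crossings are marginal. By (3), the steady marginal nodes of any one state occupy only $O(1)$ cells of the grid with mesh $S/16$.

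**Step 4: Short cycles.** For each upper node $c_i$ that is not last, choose below it a second copy of the next upper node. The path to this copy leaves the typical path at some fork. Let $e_i$ be its first marginal node below the fork. It exists because the copy is marginal, and it is steady.

Discard the last crossings and select once more. We may assume that the $c_i$ share a cell of mesh $S/16$, that the $c_i'$ share one, and that the $e_i$ share a cell and a state.

Let $i,l$ range over the remaining crossings that are not last, in all chains, and let $i^+$ denote the successor of $i$. There are cycles at $q$, of at most $3N$ $\Theta$-moves, with the following *downward* effects:
$$
\begin{aligned}
\gamma^1_{il}&=(c_i'-c_i)+(c_{l^+}-c_l'),\\
\gamma^2_{il}&=(e_i-c_i)+(c_{l^+}-e_l),\\
\gamma^3_{il}&=(c_{i^+}-c_i)+(e_i-e_l).
\end{aligned}
$$

The first two switch from one path to another at a common state. For the third, follow the path from $c_i$ to $c_{i^+}$, but in the side subtree containing $e_i$, replace the subtree of $e_i$ by that of $e_l$. The nodes strictly between the fork and $e_i$ are not marginal. So the new side is $B$-bounded and lies in $D(\Theta)$.

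We claim that these effects do not positively span the plane. Let $\beta$ be the vector $S/16$ with entries at most $1$ replaced by $0$. Integer points of one cell differ by at most $\beta$. So all the effects lie between $-2\beta$ and $2\beta$. Moreover, for a fixed upper node $c$, each cycle can be descended from every vector at least $c+3\beta$.

The set $E$ contains some $q(v)$ with $v\ge c+S-(1,1)\ge c+11\beta$. If the effects positively spanned the plane, then $q$ would be free and some sum of them would have both coordinates positive. By Lemma 1 its terms could be ordered with all prefix sums at least $-8\beta$. Then $q(v)$ would descend to arbitrarily large vectors. One of the upper nodes defining $E$ would be open, which we have excluded.

**Step 5: A common line.** Hence there is a non-zero integer linear form $\varphi$, with coefficients of absolute value at most $2B$, that is non-positive on all these effects. Now
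$$\gamma^2_{li}+\gamma^3_{il}=2c_{i^+}-c_i-c_l.$$
With $\mu=\min_l\varphi(c_l)$, this gives
$$\varphi(c_{i^+})-\mu\le\tfrac12\bigl(\varphi(c_i)-\mu\bigr).$$

The numbers $\varphi(c_i)-\mu$ are integers in $[0,4B^2]$. So every chain contains an $i$ with $\varphi(c_i)=\varphi(c_{i^+})=\mu$. Take such $i$ and $l$ in different chains. The inequalities for $\gamma^1_{il}$ and $\gamma^1_{li}$ give $\varphi(c_i')=\varphi(c_l')$.

Thus $c_i-c_l$ and $c_i'-c_l'$ both lie in the kernel of $\varphi$, and so they are parallel. This contradicts (1). ∎

### 4.6 The Algorithm

Adding a new state $q_0$ and a transition $(q_0,-v,q)$ reduces reachability of $q(v)$ to that of $q_0(0)$. For this system take $B$ as above, $r$ from Lemma 25, and $K=K(r)$ from Lemma 9.

> **Algorithm.** Start with the empty table $\Theta$. Until $q_0(0)\in D(\Theta)$, non-deterministically do one of the following:
>
> 1. add a $B$-bounded configuration from $D(\Theta)$;
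> 2. add the sample or the threshold of a justified triple;
> 3. delete an entry.
>
> Then accept. Reject if the table ever exceeds a fixed polynomial size.

By Lemma 24, the algorithm is sound and runs in non-deterministic polynomial space.

**Lemma 26.** *If $q_0(0)$ is reachable, the algorithm has an accepting computation.*

*Proof.* We describe a strategy. It keeps a set of registered windows, a list of recorded trees, and some *marks*, all initially empty. These serve only the analysis.

Each configuration in the table is *frozen*, is *temporary*, or belongs to a set $\Omega(U)$ for a registered window $U$. We keep a separate entry for each role. The set $\Omega(U)$ has at most $24$ elements. They have the state of $U$ and lie within distance $3$ of every point of its cell, in the norm of its box.

The *trace* of $U$ is the intersection of the convex hull of $\Omega(U)$ with the boundary of the cell. It consists of at most four segments. Its convex hull is thus an intersection of at most eight closed half-planes, which we keep fixed while $\Omega(U)$ is unchanged.

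Suppose $q_0(0)\notin D(\Theta)$. By Theorem 23 it has a $B$-bounded reachability tree. Take a lowest node of that tree which has no $B$-bounded tree over $A(\Theta)$ with at most $K$ nodes. This node has a minimal tree $T$ over $A(\Theta)$ with more than $K$ and at most $2K+1$ nodes. By Lemma 9, $T$ contains a ladder of inner nodes or a chain of $r$ crossings.

**A ladder $(w,u,e)$.** Let $U$ and $U_0$ be the registered windows of $u$ and $e$. Elements of $\Omega(U)$ have one-node trees, so by Lemma 10, $u$ is outside their convex hull. Hence one of the half-planes of $U$, say $\Pi$, does not contain $u$.

If $(U,U_0,\Pi)$ is unmarked, mark it and add $e$ as a temporary entry.

Otherwise it was marked by an earlier ladder $(\bar w,\bar u,\bar e)$. All marks are erased whenever entries are deleted, so the tree of that ladder is still over $A(\Theta)$, and $\bar e$ is still in the table. Since $e$ is an inner node of a minimal tree, $e\ne\bar e$.

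Both $u$ and $\bar u$ lie outside $\Pi$. So at least one of the two rays
$$u+\mathbb R_{\ge0}(\bar e-e),\qquad \bar u+\mathbb R_{\ge0}(e-\bar e)$$
stays outside $\Pi$. Lemma 11 gives a $B$-bounded element of $D(\Theta)$ on this ray, at distance between $1$ and $2$ from its starting point. The segment between these two points meets the boundary of the cell outside $\Pi$. Adding both points to $\Omega(U)$ therefore strictly enlarges the trace.

Each of the at most eight endpoints of the new trace is a convex combination of three elements. So we can cut $\Omega(U)$ back to at most $24$ elements without changing the trace. Then delete all temporary entries and marks.

**A chain.** Record $T$, and make a frozen copy of every configuration in the table that has none. Register the windows of the $r$ crossings, with empty sets $\Omega$. The recorded trees remain trees over $A(\Theta)$, thanks to the frozen entries. Crossings in different recorded trees have no window in common, because crossings avoid registered windows.

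Once $r$ trees are recorded, Lemma 25 gives a justified triple $(q,c,w)$. The configuration $q(c)$ labels an inner node of a recorded tree, so the present samples and thresholds do not yield it. There are two possibilities.

- The vector $c$ is not an integer affine combination of the samples for $q$. Add the sample $(q,c)$.
- Otherwise $c$ dominates no threshold for $q$, and neither does $w$. Add the threshold $(q,w)$, and delete the other thresholds for $q$ that dominate $w$.

Then *restart*: delete all configurations, marks, registered windows and recorded trees.

**Size.** The thresholds of a state form an antichain, and each has a coordinate in $\Xi$. So there are at most $2|\Xi|$ of them. Each new sample strictly enlarges an affine lattice generated by points of $[0,B]^2$. This raises its rank or at least halves its covolume, so a state has $O(1+\log B)$ samples.

At most $2r^2$ windows are registered at any time. Hence the sets $\Omega(U)$ have $O(r^2)$ entries in total, there are $O(r^4)$ temporary entries, and there are $O(r^5)$ frozen entries.

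**Termination.** Each restart enlarges a sample lattice or the upward closure of a set of thresholds, so there are finitely many restarts. Between restarts, at most $r$ chains are recorded. Between recordings, traces grow only finitely often, since there are finitely many possible sets $\Omega(U)$. Between these events, only finitely many marks are placed. So the strategy stops, which happens only when $q_0(0)\in D(\Theta)$. ∎

By Savitch's theorem, this completes the proof of Theorem 3.

## 5 Coverability and Boundedness

*Coverability* asks, given $q(v)$, whether $\mathrm{reach}(q)$ contains some $v'\ge v$. *Boundedness* asks, given $q$, whether $\mathrm{reach}(q)$ is finite.

**Theorem 27.** *Coverability and boundedness in BVASS$_2$ are PSPACE-complete.*

*Proof.* Both problems are PSPACE-hard already for VASS [3].

For coverability, add a state $q'$ with transitions $(q',0,q)$, $(q',(-1,0),q')$ and $(q',(0,-1),q')$. Then ask whether $q'(v)$ is reachable.

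If $\mathrm{reach}(q)$ contains a vector of norm at least $X_0$, then it is infinite by Lemmas 19 and 18. The converse is immediate. So boundedness reduces to the coverability of $q(X_0,0)$ and $q(0,X_0)$. ∎

## 6 Conclusion

With two counters and binary updates, branching does not change the complexity of reachability, coverability or boundedness. Exponential counter values suffice, and although trees may be doubly exponential, a table of polynomial size captures what is needed from them. With three counters, reachability is EXPTIME-hard, whereas without branching it is in PSPACE [17].

The exact complexity in dimension three is not determined here. Neither is that of dimension two with unary updates, which lies between the NP lower bound of [9] and our PSPACE upper bound.

## References

1. C. Bizière, T. Hilaire, J. Leroux, G. Sutre. On the reachability problem for two-dimensional branching VASS. MFCS 2025.
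2. C. Bizière, J. Leroux, G. Sutre. Solving the reachability problem for branching vector addition systems via semilinear inductive invariants. arXiv:2607.09558, 2026.
3. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015.
4. W. Czerwiński, S. Lasota, C. Löding, R. Piórkowski. New pumping technique for 2-dimensional VASS. MFCS 2019; arXiv:1906.10494.
5. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
6. P. de Groote, B. Guillaume, S. Salvati. Vector addition tree automata. LICS 2004.
7. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. *Information and Computation* 243, 2015.
8. D. Figueira, R. Lazić, J. Leroux, F. Mazowiecki, G. Sutre. Polynomial-space completeness of reachability for succinct branching VASS in dimension one. ICALP 2017.
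9. S. Göller, C. Haase, R. Lazić, P. Totzke. A polynomial-time algorithm for reachability in branching VASS in dimension one. ICALP 2016.
10. V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications* 14, 1980.
11. M. Jurdziński, J. Sproston, F. Laroussinie. Model checking probabilistic timed automata with one or two clocks. *Logical Methods in Computer Science* 4(3), 2008.
12. R. Lazić, S. Schmitz. Nonelementary complexities for branching VASS, MELL, and extensions. *ACM Transactions on Computational Logic* 16(3), 2015.
13. J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
14. J. Leroux, S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.
15. F. Mazowiecki, M. Pilipczuk. Reachability for bounded branching VASS. CONCUR 2019.
16. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
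17. X. Wang, H. Tan. Reachability in binary 3-VASS: singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.
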